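\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\allowdisplaybreaks

\begin{document}
\title[The Fredholm alternative at higher eigenvalues]{The Fredholm alternative for the $p$-Laplacian at higher eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J92, 34B15, 35P30, 47J10}
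\keywords{$p$-Laplacian; Fredholm alternative; higher eigenvalues; cohomological index; exterior domain}

\begin{abstract}
We ask whether orthogonality of the source to the eigenfunctions guarantees solvability of the resonant Dirichlet problem for the $p$-Laplacian. On an interval with constant weight, this is true at every eigenvalue if and only if $p>3/2$. It is true at every eigenvalue for every bounded positive weight if and only if $p>(1+\sqrt5)/2$. The same two thresholds govern radial solutions in an exterior domain. In any dimension and for $p>2$, orthogonality suffices at every nondegenerate variational eigenvalue.
\end{abstract}
\maketitle

\section{Introduction}

A resonant Dirichlet problem for the Laplacian is solvable exactly when the source is orthogonal to the eigenfunctions. We examine what remains of this principle for
\begin{equation}\label{P}
\begin{cases}
-\Delta_pu=\lambda K(x)|u|^{p-2}u+h&\text{in }\Omega,\\
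u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $p>1$, $\Omega\subset\R^N$ is a domain, $K$ is a positive weight and $\lambda$ is an eigenvalue.

Away from the eigenvalues, \eqref{P} is solvable for all $h$, by the theorem of Fu\v c\'ik et al.\ \cite{FNSS}. At an eigenvalue, orthogonality is no longer necessary when $p\ne2$; see Binding et al.\ \cite{BDH} and del Pino et al.\ \cite{DDM}. The part of the alternative that may survive is its sufficiency:
\begin{itemize}
\item[(F)] problem \eqref{P} has a solution whenever $\langle h,\varphi\rangle=0$ for all eigenfunctions $\varphi$ corresponding to $\lambda$.
\end{itemize}

For the first eigenvalue, statements of this type were proved, for various classes of sources, by del Pino et al.\ \cite{DDM} on an interval, by Tak\'a\v c \cite{T} and Dr\'abek et al.\ \cite{DGTU} on bounded domains, by Alziary et al.\ \cite{AFT} on $\R^N$, and by Dr\'abek, Ho and Sarkar \cite{DHS} on the exterior of a ball. See Bobkov \cite{B} for recent developments.

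For higher eigenvalues much less is known. Dr\'abek and Robinson \cite{DR} obtained solutions under Landesman--Lazer conditions, which an orthogonal source in \eqref{P} does not satisfy. The closest works are those of Man\'asevich and Tak\'a\v c \cite{MT}, Yang \cite{Y} and Benedikt et al.\ \cite{BGT}, all on an interval. To our knowledge, their existence results at higher eigenvalues need more than orthogonality, such as further orthogonality relations or the nonvanishing of a coefficient in the expansion of large solutions. The difficulty is that the leading coefficient is a quadratic form in $h$ which is definite only at the first eigenvalue. Thus (F) seems to have been undecided even for $\Omega=(0,1)$ and $K\equiv1$.

Our aim is to decide it. The answer turns out to depend on $p$.
\begin{itemize}
\item For $\Omega=(0,1)$ and $K\equiv1$, (F) holds at every eigenvalue if and only if $p>3/2$. If $p<3/2$, it fails at every eigenvalue after the first, for a smooth source.
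\item For $\Omega=(0,1)$, (F) holds at every eigenvalue of every weight lying between two positive constants if and only if $p>(1+\sqrt5)/2$.
\item For $p>2$ and any $N$, (F) holds at every variational eigenvalue that is nondegenerate in the sense of condition (N) in Section~\ref{S3}.
\end{itemize}
The positive statements cover all sources in the dual space. The first two results carry over to radial solutions in the exterior domain of \cite{DHS}. Condition (N) concerns only the eigenvalue and not the source. We verify it on an interval; for $N\ge2$ it remains a hypothesis.

The existence proof does not require the set of solutions to be bounded. We perturb the Rayleigh quotient by $|\langle h,u\rangle|^p$ and follow its minimax values, in the spirit of the classical Weinstein--Aronszajn theory of rank-one perturbations. This reduces (F) to the behavior of the single number $\langle h,u\rangle$ along large solutions. The counterexamples use the fact that all solutions of the unforced equation have the same period, which lets us run the equation backwards as well as forwards.

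Section~\ref{S2} contains the solvability criterion (Proposition~\ref{criterion}). In Sections~\ref{S3} and \ref{S4} we verify it for $p>2$ and $p<2$, respectively. The main results are Theorems~\ref{T1}--\ref{T3}, which are stated and proved in Section~\ref{S5}. Two technical lemmas are proved in Appendices~\ref{AA} and \ref{AB}.

\section{Abstract framework and preliminary results}\label{S2}

\subsection{The solution space}
We write $q:=p/(p-1)$ and $\Phi_p(s):=|s|^{p-2}s$, so that $\Phi_q=\Phi_p^{-1}$. Let $X$ be the completion of $C_c^1(\Omega)$ in the norm $\|u\|:=\|\nabla u\|_{L^p(\Omega)}$, and let $|u|_K$ denote the norm of $L^p(\Omega;K)$. Our standing assumption is
\begin{itemize}
\item[(A)] $K>0$ a.e., $X\hookrightarrow W^{1,p}_{loc}(\Omega)$, and $X\hookrightarrow L^p(\Omega;K)$ compactly.
\end{itemize}
It holds for bounded positive weights on bounded domains, and for the positive admissible weights on exterior domains of \cite{ADS,DHS}. Define $\cA,\cB:X\to X^*$ by
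\[
\langle\cA u,v\rangle:=\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla v\diff x,\qquad
\langle\cB u,v\rangle:=\int_\Omega K\Phi_p(u)v\diff x.
\]
For $h\in X^*$, a \emph{solution} of \eqref{P} is a function $u\in X$ with $\cA u-\lambda\cB u=h$. Since $\cA$ is a homeomorphism and $\cB$ is completely continuous, we have:
\begin{itemize}
\item[(C)] if $\{u_n\}$ is bounded, $\mu_n\to\lambda$ and $\cA u_n-\mu_n\cB u_n\to g$ in $X^*$, then a subsequence converges in $X$ to a solution of $\cA u-\lambda\cB u=g$.
\end{itemize}

\subsection{Variational eigenvalues and rank-one perturbations}
Let $i$ be the $\mathbb Z_2$-cohomological index of Fadell and Rabinowitz \cite{FR}. It does not decrease under odd continuous maps, $i(S^{j-1})=j$, and suspension raises the index of a closed symmetric set by one \cite[Proposition 2.12]{PAO}. In particular, a finite union of lines through the origin, with the origin removed, has index one.

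Fix $h\in X^*\setminus\{0\}$. For $s,\sigma\ge0$ put
\[
R_{s,\sigma}(u):=\frac{\|u\|^p+s|\langle h,u\rangle|^p}{|u|_K^p+\sigma|\langle h,u\rangle|^p}.
\]
The added terms have completely continuous derivatives, so the following is a case of \cite[Theorem 4.6]{PAO}.

\begin{lemma}[\cite{PAO}]\label{LS}
Let $Y=X$ or $Y=\ker h$. The numbers
\[
c_j:=\inf\Big\{\sup_MR_{s,\sigma}:\ M=-M\subset Y\setminus\{0\},\ i(M)\ge j\Big\},\qquad j\ge1,
\]
form a nondecreasing sequence of positive critical values of $R_{s,\sigma}$ on $Y\setminus\{0\}$. If $c_j=c_{j+1}$, then the set of critical points at this level has index at least two.
\end{lemma}

For $Y=X$, we denote the values $c_j$ of $R_{0,0}$, $R_{s,0}$ and $R_{0,s}$ by $\lambda_j$, $\lambda_j^+(s)$ and $\lambda_j^-(s)$. The $\lambda_j$ are the \emph{variational eigenvalues}. For $Y=\ker h$ we denote the values by $\nu_j$. We set $\lambda_0:=\nu_0:=0$.

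\begin{lemma}\label{flow}
The functions $\lambda_j^\pm$ are continuous on $[0,\infty)$, $\lambda_j^\pm(0)=\lambda_j$, and
\[
\liminf_{s\to\infty}\lambda_j^+(s)\ge\nu_j\quad(j\ge1),\qquad
\limsup_{s\to\infty}\lambda_{j+1}^-(s)\le\nu_j\quad(j\ge0).
\]
\end{lemma}

\begin{proof}
Continuity holds because $\log R_{s,0}(u)$ and $1/R_{0,s}(u)$ are Lipschitz in $s$, uniformly in $u$. Choose $e\in X$ with $\langle h,e\rangle=1$.

Suppose that $\lambda_j^+(s)<c$ for arbitrarily large $s$. For such $s$, take $M$ with $i(M)\ge j$ and $R_{s,0}\le c$ on $M$. Then $|\langle h,u\rangle|\le(c/s)^{1/p}|u|_K$ on $M$. Hence the odd map $u\mapsto u-\langle h,u\rangle e$ sends $M$ into a subset of $\ker h\setminus\{0\}$ on which $R_{0,0}\le c+o(1)$ as $s\to\infty$. Thus $\nu_j\le c$.

Next, let $j\ge1$ and $c'>c>\nu_j$. The closed set $M:=\{u\in\ker h:\|u\|=1,\ R_{0,0}(u)\le c\}$ has index at least $j$. The set of points $w=(1-|t|)u+te$, with $u\in M$ and $|t|\le1$, is an odd image of the suspension of $M$ and misses the origin. So it has index at least $j+1$. For such $w$ we have $t=\langle h,w\rangle$ and $\|w\|\le c^{1/p}|w|_K+C|t|$, whence $\|w\|^p\le c'|w|_K^p+C'|t|^p$. Therefore $\lambda_{j+1}^-(s)\le c'$ for $s\ge C'/c'$. For $j=0$ we use the set $\{\pm e\}$.
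\end{proof}

\subsection{A solvability criterion}

\begin{definition}
Given $\lambda$ and $h$, a sequence $\{u_n\}\subset X$ is \emph{escaping} if $\|u_n\|\to\infty$ and $\cA u_n-\mu_n\cB u_n=h$ for some $\mu_n\to\lambda$.
\end{definition}

\begin{proposition}\label{criterion}
Let $\lambda=\lambda_k$ be an isolated eigenvalue whose eigenfunctions lie on finitely many lines, and let $h\in X^*$. Assume that there is $\ell\in\{-\infty,0,+\infty\}$ such that $\langle h,u_n\rangle\to\ell$ for every escaping sequence. Then \eqref{P} has a solution.
\end{proposition}

\begin{proof}
Suppose that there is no solution; in particular $h\ne0$. By (C), every sequence of solutions with parameters $\mu_n\to\lambda$ is escaping. By Lemma~\ref{LS}, $\lambda_{k-1}<\lambda<\lambda_{k+1}$.

Let $\mu\ne\lambda$ be close to $\lambda$. If $\mu=\lambda_j^+(s)$, there is $\theta\ne0$ with
\[
\cA\theta-\mu\cB\theta=-s\Phi_p(\langle h,\theta\rangle)h.
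\]
If $\mu=\lambda_j^-(s)$, the same holds with $\mu s$ in place of $-s$. The right-hand side is nonzero, since $\mu$ is not an eigenvalue. So a multiple $u$ of $\theta$ solves $\cA u-\mu\cB u=h$, and
\[
\langle h,u\rangle=-s^{1-q}\ \text{ if }\mu=\lambda_j^+(s),\qquad
\langle h,u\rangle=(\mu s)^{1-q}\ \text{ if }\mu=\lambda_j^-(s).
\]
Combining this with Lemma~\ref{flow} and the intermediate value theorem gives the following four implications. In each, $s_0>0$ is independent of $\mu$.
\begin{itemize}
\item[(a)] If $\nu_k>\lambda$, every $\mu$ slightly above $\lambda$ equals $\lambda_k^+(s)$ with $s\le s_0$. Hence $\ell=-\infty$.
\item[(b)] If $\nu_k\le\lambda$, every $\mu$ slightly above $\lambda$ equals $\lambda_{k+1}^-(s)$ with $s\ge s_0$. Hence $\ell=0$.
\item[(c)] If $\nu_{k-1}<\lambda$, every $\mu$ slightly below $\lambda$ equals $\lambda_k^-(s)$ with $s\le s_0$. Hence $\ell=+\infty$.
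\item[(d)] If $\nu_{k-1}\ge\lambda$, every $\mu$ slightly below $\lambda$ equals $\lambda_{k-1}^+(s)$ with $s\ge s_0$. Hence $\ell=0$.
\end{itemize}
The only compatible pair is (b) and (d). Thus $k\ge2$ and $\nu_{k-1}=\nu_k=\lambda$. By Lemma~\ref{LS}, the restriction of $R_{0,0}$ to $\ker h$ has a critical point $\theta$ at level $\lambda$ that is not an eigenfunction. Then $\cA\theta-\lambda\cB\theta$ is a nonzero multiple of $h$, and a multiple of $\theta$ solves \eqref{P}. This is a contradiction.
\end{proof}

\subsection{Eigenpairs on an interval}
When $\Omega=(0,1)$, we assume
\begin{itemize}
\item[(K)] $K>0$ a.e., $K\in L^\infty(0,1)$ and $1/K\in L^\infty_{loc}(0,1)$.
\end{itemize}
By half-linear Sturm--Liouville theory \cite{BD}, the eigenvalues form a sequence $\Lambda_1<\Lambda_2<\dots\to\infty$, and each is simple. The $k$-th eigenfunction $\varphi\in C^1[0,1]$ has $k-1$ interior zeros, and $\varphi'\ne0$ at all its zeros in $[0,1]$.

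By Lemma~\ref{LS} the $\lambda_k$ are distinct eigenvalues, so $\lambda_k\ge\Lambda_k$. The span of the $k$ nodal pieces of $\varphi$ shows that $\lambda_k\le\Lambda_k$. Hence every eigenvalue is of the kind considered in Proposition~\ref{criterion}.

Put $\psi:=\Phi_p(\varphi')$. Near a zero of $\psi$, the derivative $\psi'=-\lambda K\Phi_p(\varphi)$ has one sign and is bounded away from zero. Thus $\psi$ has finitely many zeros, and
\begin{equation}\label{int}
|\varphi|^{p-2},\ |\psi|^{q-2}\in L^1(0,1).
\end{equation}

\section{Large solutions when $p>2$}\label{S3}

In this section $N\ge1$ and $p>2$. We use the weighted spaces of Tak\'a\v c \cite{T}, as in \cite{DHS}, but for an arbitrary eigenfunction $\varphi$ with $\nabla\varphi\ne0$ a.e. Let $\cH_\varphi:=L^2(\Omega;K|\varphi|^{p-2})$, and let $\cD_\varphi$ be the completion of $X$ in the norm
\[
\|v\|_\varphi:=\Big(\int_\Omega|\nabla\varphi|^{p-2}|\nabla v|^2\diff x\Big)^{1/2}.
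\]
This is a continuous norm on $X$. Consequently,
\begin{equation}\label{weak}
\sup_n\|v_n\|<\infty\ \text{ and }\ \|v_n\|_\varphi\to0\quad\text{imply}\quad v_n\rightharpoonup0\ \text{ in }X.
\end{equation}
Let $\mathbb A(\xi)$ be the Hessian matrix of $|\xi|^p/p$, and set
\[
Q(\omega,v):=\int_\Omega\mathbb A(\nabla\varphi)\nabla\omega\cdot\nabla v\diff x-\lambda(p-1)\int_\Omega K|\varphi|^{p-2}\omega v\diff x.
\]
Note that $Q(\cdot,\varphi)=0$. Our nondegeneracy condition is the following.
\begin{itemize}
\item[(N)] The eigenfunctions corresponding to $\lambda$ lie on finitely many lines. For each of them, $\nabla\varphi\ne0$ a.e., the identity of $X$ extends to a compact operator $\cD_\varphi\to\cH_\varphi$, and the kernel of $Q$ on $\cD_\varphi$ is $\R\varphi$.
\end{itemize}
For the first eigenvalue, these are the properties established in \cite{T,DHS} under the hypotheses of those papers.

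\begin{lemma}\label{N1}
If $\Omega=(0,1)$ and \textup{(K)} holds, then every eigenvalue satisfies \textup{(N)}.
\end{lemma}

\begin{proof}
We have $|\varphi'|^{2-p}=|\psi|^{q-2}\in L^1(0,1)$. By the Cauchy--Schwarz inequality, $\cD_\varphi\subset W_0^{1,1}(0,1)$ and bounded subsets of $\cD_\varphi$ are equicontinuous. This gives the compactness. If $\omega$ is in the kernel of $Q$, then $\omega(0)=0$ and
\[
\omega'=(q-1)|\psi|^{q-2}Y,\qquad Y'=-\lambda(p-1)K|\varphi|^{p-2}\omega
\]
for some absolutely continuous $Y$. The coefficients are integrable, so $\omega$ is determined by $Y(0)$, and the kernel is one-dimensional.
\end{proof}

\begin{lemma}\label{stab}
Assume \textup{(N)}. Let $z_n\to0$ in $X$, $\langle\cB\varphi,z_n\rangle=0$, $\mu_n\to\lambda$, and put $g_n:=\cA(\varphi+z_n)-\mu_n\cB(\varphi+z_n)$. Then there is $C$ such that, for large $n$,
\[
d_n^2:=\|z_n\|_\varphi^2+\|z_n\|^p\le C\|g_n\|_{X^*}\|z_n\|.
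\]
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $z_n\ne0$ and $\|g_n\|_{X^*}\|z_n\|=o(d_n^2)$. Since $d_n\le C\|z_n\|$, also $\|g_n\|_{X^*}=o(d_n)$. Set $\omega_n:=z_n/d_n$, $\kappa_n:=(\mu_n-\lambda)/d_n$ and
\[
M_n:=\int_0^1\mathbb A(\nabla\varphi+s\nabla z_n)\diff s,\qquad
m_n:=(p-1)K\int_0^1|\varphi+sz_n|^{p-2}\diff s.
\]
Subtracting the equation for $\varphi$ gives, for all $v\in X$,
\begin{equation}\label{diff}
\int_\Omega M_n\nabla\omega_n\cdot\nabla v\diff x-\mu_n\int_\Omega m_n\omega_nv\diff x
=\kappa_n\langle\cB\varphi,v\rangle+\frac{\langle g_n,v\rangle}{d_n}.
\end{equation}
The eigenvalues of $M_n$ are comparable to $|\nabla\varphi|^{p-2}+|\nabla z_n|^{p-2}$, and
\begin{equation}\label{one}
\int_\Omega\big(|\nabla\varphi|^{p-2}+|\nabla z_n|^{p-2}\big)|\nabla\omega_n|^2\diff x=1.
\end{equation}
We may assume that $\omega_n\to\omega$ weakly in $\cD_\varphi$ and strongly in $\cH_\varphi$. The functions $y_n:=d_n^{-2/p}z_n$ satisfy $\|y_n\|\le1$ and $\|y_n\|_\varphi\le d_n^{1-2/p}\to0$. So \eqref{weak} and (A) yield
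\begin{equation}\label{small}
\int_\Omega K|z_n|^{p-2}\omega_n^2\diff x=|y_n|_K^p\to0.
\end{equation}

Fix $v\in X$. Since $M_n\to\mathbb A(\nabla\varphi)$ in $L^{p/(p-2)}$, we have $\int|M_n-\mathbb A(\nabla\varphi)||\nabla v|^2\to0$. By \eqref{one} and the Cauchy--Schwarz inequality, replacing $M_n$ by $\mathbb A(\nabla\varphi)$ in \eqref{diff} causes an error $o(1)$. The term with $m_n$ is treated in the same way, using \eqref{small}. Thus the left-hand side of \eqref{diff} tends to $Q(\omega,v)$.

The choice $v=\varphi$ gives $\kappa_n\to0$. Hence $Q(\omega,\cdot)=0$ and $\omega\in\R\varphi$. But $\omega$ is orthogonal to $\varphi$ in $\cH_\varphi$, so $\omega=0$. Together with \eqref{small}, this gives $\int m_n\omega_n^2\to0$. Taking $v=\omega_n$ in \eqref{diff} now contradicts \eqref{one}.
\end{proof}

\begin{proposition}\label{large1}
Assume \textup{(N)}. Then $\lambda$ is isolated. If $h\in X^*$ vanishes on the eigenfunctions corresponding to $\lambda$, then $\langle h,u_n\rangle\to0$ for every escaping sequence.
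\end{proposition}

\begin{proof}
Let $\{u_n\}$ be escaping. It is enough to argue along a subsequence. By (C), we may assume that $u_n/\|u_n\|$ converges to an eigenfunction $\varphi$. Write $u_n=t_n(\varphi+z_n)$ with $\langle\cB\varphi,z_n\rangle=0$. Then $t_n\to\infty$, $z_n\to0$, and Lemma~\ref{stab} applies with $g_n=t_n^{1-p}h$. For $v_n:=t_nz_n$ it gives
\[
t_n^{p-2}\|v_n\|_\varphi^2+\|v_n\|^p\le C\|h\|_{X^*}\|v_n\|.
\]
So $\{v_n\}$ is bounded and $\|v_n\|_\varphi\to0$. By \eqref{weak}, $\langle h,u_n\rangle=\langle h,v_n\rangle\to0$.

If $\mu_n\to\lambda$ are eigenvalues, large multiples of their eigenfunctions form an escaping sequence for $h=0$. The inequality then gives $v_n=0$, and so $\mu_n=\lambda$, for large $n$.
\end{proof}

\section{Large solutions when $3/2<p<2$}\label{S4}

In this section $\Omega=(0,1)$, (K) holds, $p<2$, and
\begin{itemize}
\item[(H)] $K\in C^{0,\beta}_{loc}(0,1)$ for some $\beta\in[0,\frac12]$ with $(p-1)(p+\beta)>1$.
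\end{itemize}
No continuity is required when $\beta=0$. The inequality in (H) says that $p+\beta>q-1$. It forces $p>3/2$, so that $2<q<3$.

Leading terms of large solutions were computed in \cite{DDM,MT,DGTU,BGT}. What we need is an error that tends to zero, even though the leading term is in general unbounded.

\begin{proposition}\label{large2}
Let $(\lambda,\varphi)$ be an eigenpair, and let $h\in X^*$ satisfy $\langle h,\varphi\rangle=0$. There is $a\in\R$ such that every escaping sequence satisfies
\[
\langle h,u_n\rangle=a|t_n|^{2-p}+o(1)\quad\text{for some real }t_n\text{ with }|t_n|\to\infty.
\]
\end{proposition}

Set $\rho(\xi,\zeta):=\Phi_p(\xi+\zeta)-\Phi_p(\xi)-(p-1)|\xi|^{p-2}\zeta$. Treating $|\zeta|\le|\xi|/2$ and $|\zeta|>|\xi|/2$ separately, one finds
\begin{align}
|\Phi_p(\xi+\zeta)-\Phi_p(\xi)|&\le C|\xi|^{p-2}|\zeta|,\label{E1}\\
|\rho(\xi,\zeta)|&\le C\min\{|\xi|^{p-2}|\zeta|,\ |\xi|^{p-3}\zeta^2\},\label{E2}\\
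|\Phi_q(\xi+\zeta)-\Phi_q(\xi)-(q-1)|\xi|^{q-2}\zeta|&\le C\min\{|\zeta|^{q-1},\ |\xi|^{q-3}\zeta^2\}.\label{E3}
\end{align}
The regularity of $K$ enters only through the next lemma, proved in Appendix~\ref{AA}.

\begin{lemma}\label{nodes}
Fix $F\in L^q(0,1)$ and $w\in W_0^{1,q}(0,1)$. Let $\eta\to0^+$, and let $z=z_\eta\in X$ satisfy
\begin{equation}\label{zb}
|z|\le C\eta,\qquad|z'|\le C\eta(1+|F|)+C\eta^{q-1}(1+|F|)^{q-1}.
\end{equation}
Then $\int_0^1Kw\,\rho(\varphi,z)\diff x=o(\eta^{q-1})$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{large2}]
Write $\langle h,v\rangle=\int_0^1Fv'\diff x$ with $F\in L^q(0,1)$. The function $\Phi_p(u_n')-F$ is Lipschitz, with derivative $-\mu_nK\Phi_p(u_n)$. Define $t_n$ by requiring that its value at $0$ be $\Phi_p(t_n)\psi(0)$. Dropping the index $n$, put
\[
U:=u/t,\qquad\eps:=1/\Phi_p(t),\qquad V:=\Phi_p(U')-\eps F.
\]
Then $U'=\Phi_q(V+\eps F)$, $V'=-\mu K\Phi_p(U)$ and $V(0)=\psi(0)$. By (C), along subsequences $u_n/\|u_n\|\to c\varphi$ with $c\ne0$, and then $(\Phi_p(u_n')-F)/\|u_n\|^{p-1}\to\Phi_p(c)\psi$ in $W^{1,q}$. It follows that $|t|\to\infty$ and that $z:=U-\varphi$ and $y:=V-\psi$ tend to zero uniformly.

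\textit{Step 1: first estimates.} Let $\eta:=|\eps|+|\mu-\lambda|$. By \eqref{E1} and \eqref{E3},
\[
|z'|\le C|y+\eps F|+C|y+\eps F|^{q-1},\qquad|y'|\le C|\varphi|^{p-2}|z|+C|\mu-\lambda|.
\]
Since $z(0)=y(0)=0$ and $y$ is bounded, Gronwall's inequality and \eqref{int} give $|z|+|y|\le C\eta$. In particular, \eqref{zb} holds. We now write
\begin{equation}\label{sys}
\begin{aligned}
z'&=(q-1)|\psi|^{q-2}(y+\eps F)+r_1,\\
-y'&=\lambda(p-1)K|\varphi|^{p-2}z+\lambda Kr_2+(\mu-\lambda)K\Phi_p(U),
\end{aligned}
\end{equation}
where $r_2=\rho(\varphi,z)$. By \eqref{E3}, $r_1/\eta^{q-1}$ tends to zero a.e.\ and is dominated by $C(1+|F|)^{q-1}\in L^p$. Hence
\begin{equation}\label{r1}
\|r_1\|_{L^p}=o(\eta^{q-1}).
\end{equation}

\textit{Step 2: the parameter $\mu$.} Integrating $((p-1)\psi z-\varphi y)'$ over $(0,1)$, we obtain
\[
0=\eps\int F\varphi'+(p-1)\int\psi r_1+\lambda\int K\varphi r_2+(\mu-\lambda)\int K\varphi\,\Phi_p(U).
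\]
The first integral vanishes by assumption. The third is $O(\eta^2)$ by \eqref{E2} and \eqref{int}, and the last tends to $|\varphi|_K^p>0$. Therefore $\mu-\lambda=o(\eta^{q-1})$ and $\eta\sim|\eps|$.

\textit{Step 3: the expansion.} Let $(w,Y)$ solve
\[
w'=(q-1)|\psi|^{q-2}(Y+F),\qquad Y'=-\lambda(p-1)K|\varphi|^{p-2}w,\qquad w(0)=Y(0)=0.
\]
Since $((p-1)\psi w-\varphi Y)'=F\varphi'$, we have $w(1)=0$. Thus $w\in W_0^{1,q}(0,1)$. Set $a:=\int Fw'$. From \eqref{sys},
\[
(Yz-wy)'+Fz'-\eps Fw'=(Y+F)r_1+\lambda Kwr_2+(\mu-\lambda)Kw\,\Phi_p(U).
\]
We integrate and use \eqref{r1}, Lemma~\ref{nodes} and Step 2 to get $\langle h,z\rangle=\eps a+o(|\eps|^{q-1})$. The claim follows, because $\langle h,u\rangle=t\langle h,z\rangle$, $t\eps=|t|^{2-p}$ and $|t||\eps|^{q-1}=1$.
\end{proof}

\section{Existence and nonexistence results}\label{S5}

\subsection{Statements of the results}
In (F) the source ranges over all of $X^*$. Put $p_*:=(1+\sqrt5)/2$, the root of $p(p-1)=1$ that exceeds one.

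\begin{theorem}\label{T1}
Let $\Omega=(0,1)$ and $K\equiv1$. Then \textup{(F)} holds at every eigenvalue if and only if $p>3/2$. If $p<3/2$, then for every $k\ge2$ there is $h\in C_c^\infty(0,1)$, orthogonal to the $k$-th eigenfunction, such that \eqref{P} with $\lambda=\lambda_k$ has no solution. If $p=3/2$, the same is true for all sufficiently large $k$.
\end{theorem}

For rough weights the threshold is different.

\begin{theorem}\label{T2}
Let $\Omega=(0,1)$.
\begin{itemize}
\item[(i)] If \textup{(K)} and \textup{(H)} hold, then \textup{(F)} holds at every eigenvalue. In particular, this is so for every weight satisfying \textup{(K)} when $p>p_*$, and for every such weight in $C^{0,1/2}_{loc}(0,1)$ when $p>3/2$.
\item[(ii)] If $1<p\le p_*$, there is a positive step function $K$, with at most two values, for which \textup{(F)} fails at some eigenvalue with a source $h\in C_c^\infty(0,1)$.
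\end{itemize}
\end{theorem}

In arbitrary dimension we have the following result.

\begin{theorem}\label{T3}
Let $p>2$ and $N\ge1$, and assume \textup{(A)}. Then \textup{(F)} holds at every variational eigenvalue that satisfies \textup{(N)}.
\end{theorem}

\begin{corollary}\label{ext}
Let $1<p<N$ and $\Omega=\{|x|>1\}$. Let $K$ be radial, with $0<K(r)\le Cr^{-(N-1)q}$ and $1/K\in L^\infty_{loc}(1,\infty)$. Assume that $p>p_*$, or that $p>3/2$ and $K\in C^{0,1/2}_{loc}(1,\infty)$. If $(\lambda,\varphi)$ is any eigenpair with $\varphi$ radial, and $h\in X^*$ is radial with $\langle h,\varphi\rangle=0$, then \eqref{P} has a radial solution. Neither range of $p$ can be enlarged.
\end{corollary}

\subsection{Auxiliary lemmas}
This subsection prepares the counterexamples, and here $1<p<2$. We fix $\lambda=1$ and work on an interval $(0,L)$, which is rescaled to $(0,1)$ at the end. The equation reads
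\begin{equation}\label{ham}
u'=\Phi_q(v),\qquad v'=-K\Phi_p(u)-h.
\end{equation}

\textit{Flights and kicks.} Let $(\sS,\sC)$ solve \eqref{ham} with $K=1$, $h=0$ and $(\sS,\sC)(0)=(0,1)$. Let $\varpi$ be the first positive zero of $\sS$. Then $|\sC|^q+(q-1)|\sS|^p=1$. Both functions are positive on $(0,\varpi/2)$, analytic where $\sS\sC\ne0$, and change sign under translation by $\varpi$.

A \emph{flight} is the flow of \eqref{ham} with $h=0$ and a constant weight $K=m$. In the generalized Pr\"ufer coordinates (cf.\ Elbert \cite{E})
\begin{equation}\label{polar}
u=m^{-1/p}\Phi_q(A)\sS(\theta),\qquad v=A\,\sC(\theta),
\end{equation}
it is given by $A'=0$, $\theta'=m^{1/p}$. These are local $C^1$ coordinates away from the origin, and they are analytic where $uv\ne0$. Flights are odd homeomorphisms of the plane, and area preserving $C^1$ diffeomorphisms away from the origin. A Dirac mass of size $-s$ in $h$ produces the \emph{kick} $(u,v)\mapsto(u,v+s)$.

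Fix $x_0:=\varpi/4$ and $\gamma:=\sS(x_0)/\Phi_q(\sC(x_0))>0$. With $m=1$, a flight of duration $x_0$ maps the line $\{u=0\}$ onto the curve
\[
\Gamma:=\{P(T):T\in\R\},\qquad P(T):=(\gamma\Phi_q(T),T),
\]
and a flight of duration $\varpi-x_0$ maps $\Gamma$ back onto this line.

Let $F_s^\tau$ be the time-$\tau$ map of $u'=\partial_vH_s$, $v'=-\partial_uH_s$, where
\[
H_s(u,v):=\frac{|u|^p}p+\frac{|v+s|^q}q.
\]
Let $G^m$ be the time-$x_0$ map for the Hamiltonian $m|u|^p/p+|v+1|^q/q$. Each of these maps is a flight between two opposite kicks. We use three types of families $E_t$ with $E_0=\mathrm{Id}$, each with an associated function $\cH$:
\[
\begin{array}{lll}
\text{I.}&E_t=F_s^t\quad(s\in\R),&\cH=H_s;\\[3pt]
\text{II.}&E_t=F_s^{-c}\circ F_0^t\circ F_s^c\quad(s=\pm1,\ 0<c<\varpi/4),&\cH=H_0\circ F_s^c;\\[3pt]
\text{III.}&E_t=G^{1+t}\circ F_1^{-x_0},&\cH=\frac1p\int_{-x_0}^0|u\circ F_1^x|^p\diff x.
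\end{array}
\]
We call $J(T):=\cH(P(T))$ the \emph{profile} of the family. For type I,
\begin{equation}\label{typeI}
J'(T)=\Phi_q(T+s)+(q-1)\gamma^p\Phi_q(T).
\end{equation}
So the derivatives of type I profiles span the same space as the translates of $\Phi_q$.

\textit{Realization.} Consider $W_t:=E^n_{t_n}\circ\dots\circ E^1_{t_1}$ for small $t\in\R^n$, where only $E^1$ may be of type III. Write $W_t$ as a succession of flights and kicks, and merge consecutive kicks. Lengthen each flight of weight one by $\varpi$, so that all durations are positive; the flight in $G^{1+t_1}$ is left unchanged. A lengthening introduces a factor $-\mathrm{Id}$, which commutes with flights and reverses kicks. After adjusting the signs of the kicks, we thus obtain $\pm W_t$ as a transfer map of \eqref{ham}. Finally, add a flight of duration $x_0$ at the beginning and one of duration $\varpi-x_0$ at the end.

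This defines a length $L$, a weight $K$, and a finite sum of Dirac masses $h$. We have $K\equiv1$ unless $E^1$ is of type III, in which case $K=1+t_1$ on one subinterval. Put
\[
(u_1,v_1):=W_t(P(T)),\qquad D(T,t):=u_1-\gamma\Phi_q(v_1).
\]
The Dirichlet problem on $(0,L)$ is solvable if and only if $D(\cdot,t)$ has a zero.

To obtain a smooth source, fix $\chi_0\in C_c^\infty(0,1)$ with integral one. For small $\eps>0$, replace each unit Dirac mass at a point $x_j$ by $\eps^{-1}\chi_0((x-x_j)/\eps)$. We keep the notation $u_1,v_1,D$ for the smoothed problem, and let $\eps=0$ stand for the Dirac masses. From now on $b:=1/T$.

\begin{lemma}\label{expand}
Let $J_i$ be the profile of $E^i$.
\begin{itemize}
\item[(i)] For $\eps=0$, $D(T,t)=\sum_it_iJ_i'(T)+o(|t|)$, locally uniformly in $T\in\R$.
\item[(ii)] There are functions $\Theta,V,G$ of $(b,Z,t,\eps)$, real analytic near the origin, such that for large $|T|$ and $Z=|b|^p$,
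\[
D=\Phi_q(T)\,\Theta,\qquad v_1=TV,\qquad\langle h,u\rangle=\Phi_q(T)\,G.
\]
Here $u$ is the solution of the initial value problem determined by $T$. These functions do not depend on $Z$ unless $E^1$ is of type \textup{III}. Moreover, $V(0)=1$, $\Theta(b,Z,0,0)=0$, and $\Theta(0,0,t,\eps)=0$ implies $\Theta(0,\cdot,t,\eps)\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Locally uniformly away from the points $(0,\pm1)$, which are not on $\Gamma$, each family satisfies
\[
E_t=\mathrm{Id}+t(\partial_v\cH,-\partial_u\cH)+o(t).
\]
For type I this follows from the continuity of the vector field. For type II it follows by conjugation with the area preserving $C^1$ map $F_s^c$. For type III, apply $F_1^{x_0-x}$ to the perturbed trajectory at time $x\in[0,x_0]$. The resulting curve has velocity $t$ times the Hamiltonian vector field of $\frac1p|u\circ F_1^{x-x_0}|^p$, and we integrate in $x$. Finally, $u-\gamma\Phi_q(v)$ is a $C^1$ function, and its derivative in the direction $(\partial_v\cH,-\partial_u\cH)$ at $P(T)$ is $J'(T)$.

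(ii) The scaling $(u,v)\mapsto(u/\Phi_q(T),v/T)$ commutes with flights, sends $P(T)$ to $(\gamma,1)$, and multiplies the source by $b$. For small $(b,t)$, all kicks occur at phases close to $x_0$ or $x_0+c$ modulo $\varpi$, where $uv\ne0$. By \eqref{polar}, a flight between two such points is analytic in its initial point and its duration. Smoothing replaces a kick by the transfer map over an interval of length $\eps$, followed by a flight of duration $-\eps$. The substitution $x=x_j+\eps\xi$ shows that this map is analytic in the initial point, $b$ and $\eps$, including $\eps=0$.

It remains to treat the first change of weight in type III. It occurs at a phase $\delta=\delta(b,\eps)$ modulo $\varpi$, where $\delta$ is analytic and $\delta(0,\eps)=0$. The function $\mathsf T:=\sS/\Phi_q(\sC)$ satisfies $\mathsf T'=1+(q-1)|\mathsf T|^p$, and
\begin{equation}\label{delta}
\mathsf T(x_0+\delta(b,0))=\gamma(1+b)^{1-q}.
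\end{equation}
Hence $\partial_b\delta(0,0)\ne0$, and $|\delta|^p$ is $|b|^p$ times an analytic function. The differential equation for $\mathsf T$ shows that near $\theta=0$ we have $\theta=\mathsf T\,g(|\mathsf T|^p)$ and $\mathsf T=\theta\,\tilde g(|\theta|^p)$, with $g,\tilde g$ analytic and equal to one at zero. In \eqref{polar},
\[
\mathsf T(\theta)=m^{1/p}u/\Phi_q(v),\qquad|A|^q=|v|^q+(q-1)m|u|^p.
\]
So passing from the coordinates for weight one to those for weight $m$ has the form
\[
(A,\delta)\mapsto\big(A\,g_1(|\delta|^p,m),\ \delta\,g_2(|\delta|^p,m)\big),
\]
with $g_1,g_2$ analytic and equal to one for $m=1$. The flight of weight $m$ ends at a point with $uv\ne0$. This proves the analytic representation, as well as $V(0)=1$ and $\Theta(b,Z,0,0)=0$. At $b=0$ there is no source and $\delta=0$, so $Z$ affects only the amplitude. Thus $\Theta(0,Z,t,\eps)$ is a multiple of $\Theta(0,0,t,\eps)$.
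\end{proof}

Let $\Theta_j(t,\eps)$ denote the coefficient of $b^jZ^0$ in $\Theta$.

\begin{lemma}\label{area}
Suppose that $\Theta_0(t,\eps)=\Theta_1(t,\eps)=0$. Then $1$ is an eigenvalue for the weight $K$ on $(0,L)$, and $h$ is orthogonal to its eigenfunction. Furthermore, $D$ is not asymptotic to $c_0/T$ as $T\to+\infty$ for any $c_0\ne0$.
\end{lemma}

\begin{proof}
Since $\Theta_0=0$, the scaled solution $\varphi$ for $b=0$ vanishes at $L$. So it is an eigenfunction, and $G(0,0,t,\eps)=\langle h,\varphi\rangle$.

For large $T$, consider $\alpha:=(q-1)u\,\partial_Tv-v\,\partial_Tu$. In the coordinates \eqref{polar}, $\alpha=-m^{-1/p}|A|^q\partial_T\theta$, so $\alpha$ is constant during flights. On the support of $h$, differentiating \eqref{ham} gives $\alpha'=h\,\partial_Tu$, and the corresponding jump relation holds at kicks. Also, the expression $\alpha$ vanishes identically when $u=\gamma\Phi_q(v)$. Therefore
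\begin{equation}\label{alpha}
(q-1)D\,\partial_Tv_1-v_1\,\partial_TD=\partial_T\langle h,u\rangle.
\end{equation}
By Lemma~\ref{expand}(ii), all terms are convergent series in real powers of $T$, and $\Theta=O(b^2)$. The left-hand side is thus $O(T^{q-3})$, while the right-hand side is $(q-1)T^{q-2}(\langle h,\varphi\rangle+o(1))$. Hence $\langle h,\varphi\rangle=0$.

If $D\sim c_0/T$ with $c_0\ne0$, then \eqref{alpha} makes $\langle h,u\rangle$ asymptotic to a nonzero multiple of $\log T$. This is impossible, since $T^{q-1}G(T^{-1},T^{-p},t,\eps)$ either vanishes identically or is asymptotic to a nonzero multiple of a power of $T$.
\end{proof}

Write $\Delta_rf(T):=f(T+r)-f(T)$. The next lemma is proved in Appendix~\ref{AB}.

\begin{lemma}\label{dense}
Let $2<q<3$. Every $\chi\in C_c(\R)$ with $\int\chi=0$ can be approximated, in the norm $\sup_T(1+|T|)^{4-q}|\cdot|$, by linear combinations of translates of the functions $\Delta_r^4\Phi_q$, $r>0$.
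\end{lemma}

We distinguish four cases, each with its own odd function $\mathfrak m(b)$:
\[
\begin{array}{llll}
\text{(a)}&p<3/2,&\text{type I},&\mathfrak m=b^3;\\
\text{(b)}&p=3/2,&\text{types I and II},&\mathfrak m=b^5;\\
\text{(c)}&3/2<p<p_*,&\text{types I and III},&\mathfrak m=b|b|^p;\\
\text{(d)}&p=p_*,&\text{types I and III},&\mathfrak m=b^3.
\end{array}
\]

\begin{lemma}\label{profile}
In each case there is a finite linear combination $J$ of profiles of the indicated types such that
\[
J'>0\ \text{ on }\R,\qquad\frac{J'(T)}{\Phi_q(T)\,\mathfrak m(b)}\to c_*\in(0,\infty)\quad\text{as }|T|\to\infty.
\]
In case \textup{(a)} one can take $J'=\Delta_1^3\Phi_q$. In case \textup{(b)} one of the profiles used, $J_+$, is such that $J_+'(T)/\Phi_q(T)$ has a nonzero coefficient of $b^4$.
\end{lemma}

\begin{proof}
For every $q>2$ and $|T|\to\infty$,
\begin{equation}\label{third}
\Delta_1^3\Phi_q(T)=(q-1)(q-2)(q-3)|T|^{q-4}+O(|T|^{q-5}).
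\end{equation}

\textit{Case} (a). Here $q>3$, so $\Phi_q''$ is strictly increasing and $\Delta_1^3\Phi_q>0$. The limit follows from \eqref{third}.

\textit{Case} (b). Here $q=3$. The type II profiles for $s=1$ and $s=-1$ are $J_+(T)$ and $J_+(-T)$. By the scaling used in Lemma~\ref{expand},
\[
J_+(T)=|T|^3\sum_{j\ge0}a_j(c)T^{-j}\quad\text{for large }|T|,
\]
with $a_j$ analytic in $c$ near zero. Let $T>0$ be large. Along the flow of $H_1$, the variables $y:=v+1$ and $r:=\sqrt u$ satisfy $y'=-r$ and $r'=y^2/(2r)$, with $y(0)=T+1$ and $r(0)=\sqrt\gamma\,T$. Hence
\[
H_0'=(2y-1)r,\qquad H_0''=-2r^2+\frac{(2y-1)y^2}{2r},\qquad H_0'''=y-5y^2-\frac{(2y-1)y^4}{4r^3}.
\]
Reading off the coefficients of $T^{-1}$ and $T^{-2}$ at time zero, we get
\[
a_4=\frac{c^2}{4\gamma^{1/2}}+O(c^3),\qquad a_5=-\frac{c^3}{4\gamma^{3/2}}+O(c^4).
\]
Fix $c$ with $a_4>0>a_5$. The coefficient of $b^4$ in $J_+'/\Phi_3(T)$ is $-a_4\ne0$. Moreover,
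\[
\frac{\diff}{\diff T}\big(J_+(T)-J_+(-T)\big)-a_1\big(\Phi_3(T+1)-\Phi_3(T-1)\big)=-4a_5|T|^{-3}+O(|T|^{-5}).
\]
The left-hand side is continuous, and positive outside a compact set. The function $\Delta_R^3\Phi_3(T-3R/2)$ is positive for $|T|<3R/2$ and zero elsewhere. Adding a large multiple of it, with $R$ large, gives $J'$.

\textit{Cases} (c) \textit{and} (d). Here $2<q<3$ and $q-1-p\ge0$, with equality only in case (d). For large $|T|$ the type III profile is
\[
\frac{|A|^q}p\int_\delta^{x_0+\delta}|\sS|^p\diff\theta,
\]
where $A/T$ is analytic and nonzero near $b=0$, and $\delta=\delta(b,0)$ is given by \eqref{delta}. The integral $\int_0^\delta|\sS|^p$ is $\delta|\delta|^p$ times an analytic function of $|\delta|^p$ with value $1/(p+1)$ at zero. Subtract a combination of type I profiles to cancel the terms $|T|^qb^j$, $j=0,1,2$, and change the sign if necessary. We obtain a combination
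\[
\tilde J(T)=|T|^q\big(a_\sharp\,b|b|^p+\tilde a\,b^3+o(b^3)\big),\qquad a_\sharp>0,
\]
and the expansion may be differentiated termwise.

In case (c), $\tilde J'\sim(q-1-p)a_\sharp|T|^{q-2-p}$. In case (d), $\tilde J(\pm\infty)=\pm a_\sharp$ and $|T|^{4-q}\tilde J'$ has a finite limit as $|T|\to\infty$. By \eqref{third}, we can make this limit positive by adding to $\tilde J$ a multiple of $\Delta_1^3|T|^q$, which tends to zero at infinity.

In both cases $\tilde J'$ now has the required asymptotics, and $\int_{-R}^R\tilde J'>0$ for large $R$. So there is $\chi\in C_c(\R)$ with $\int\chi=0$ such that $\tilde J'+\chi>0$ on $\R$. The asymptotics give $\tilde J'+\chi\ge c_1(1+|T|)^{q-4}$ for some $c_1>0$. By Lemma~\ref{dense}, positivity persists when $\chi$ is replaced by a suitable combination of fourth differences of $\Phi_q$. Such a combination is $O(|T|^{q-5})$, so it does not affect the asymptotics.
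\end{proof}

\subsection{Proofs of Theorems~\ref{T1}--\ref{T3} and Corollary~\ref{ext}}

\begin{proof}[Proof of the existence statements]
Theorem~\ref{T3} follows from Propositions~\ref{criterion} and \ref{large1}. Together with Lemma~\ref{N1}, it gives Theorem~\ref{T2}(i) for $p>2$. The case $p=2$ is classical. For $p<2$, Proposition~\ref{large2} verifies the hypothesis of Proposition~\ref{criterion}, with $\ell=+\infty$, $0$ or $-\infty$ according as $a>0$, $a=0$ or $a<0$. Finally, $(p-1)(p+\frac12)>1$ is equivalent to $p>3/2$, which gives the positive part of Theorem~\ref{T1}.
\end{proof}

\begin{proof}[Proof of the nonexistence statements]
Take $J=\sum_it_i^0J_i$ from Lemma~\ref{profile}, and form $W_t$ from the corresponding families. We include the type I families with $s=0,1,2$, with coefficient zero if necessary.

\textit{Step 1: cancelling the lower order terms.} Set $\Lambda:=(\Theta_0,\Theta_1,\Theta_2)$, and append the component $\Theta_4$ in case (b). By Lemma~\ref{expand}, $\Lambda(0,0)=0$ and
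\[
\partial_{t_i}\Theta(b,|b|^p,0,0)=J_i'(T)/\Phi_q(T).
\]
For type I the right-hand side is $(1+sb)^{q-1}+(q-1)\gamma^p$, by \eqref{typeI}. Its first three Taylor coefficients give independent vectors for $s=0,1,2$. In case (b) it has no term $b^4$, whereas $J_+'/\Phi_q(T)$ has one. Thus $\partial_t\Lambda(0,0)$ is onto. The asymptotics of $J'$ show that $t^0$ lies in its kernel. By the implicit function theorem, there is a curve
\[
t(\tau)=\tau t^0+o(\tau)\quad\text{with}\quad\Lambda(t(\tau),0)=0.
\]

We claim that, whenever $\Lambda(t,\eps)=0$, all terms of $\Theta(b,|b|^p,t,\eps)$ of lower order than $\mathfrak m$ vanish. The pure powers of $|b|^p$ vanish by Lemma~\ref{expand}(ii). The only other terms not controlled by $\Lambda$ are $b^3$ in case (b) and $b|b|^p$ in case (d). Either would give $D\sim c_0/T$, which Lemma~\ref{area} excludes.

\textit{Step 2: Dirac sources.} Let $\eps=0$. Since $\Theta$ vanishes for $t=0$, Step 1 yields, for some $\sigma>0$,
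\[
\frac{D(T,t(\tau))}{\Phi_q(T)\,\mathfrak m(b)}=c_*\tau+o(\tau)+O(\tau|b|^\sigma)
\]
uniformly for small $b$. The denominator is positive. Hence there is $T_0$ such that this quotient is at least $c_*\tau/2$ for $|T|\ge T_0$ and all small $\tau>0$. On $[-T_0,T_0]$, Lemma~\ref{expand}(i) gives $D=\tau J'+o(\tau)>0$. We fix such a small $\tau$.

\textit{Step 3: smooth sources.} The map $\partial_t\Lambda(t(\tau),0)$ is still onto. So there are $t_\eps\to t(\tau)$ with $\Lambda(t_\eps,\eps)=0$. By Step 1 and analyticity, the quotient in Step 2 changes by $o(1)$ as $\eps\to0$, uniformly for $|T|\ge T_0$. For these $T$ the initial value problem is uniquely solvable, since the source acts only where $uv\ne0$.

For $|T|\le T_0$ uniqueness may fail. However, on each interval of length $\eps$ carrying the source, $H_0^{1/q}$ changes by at most $C\int|h|$. So all solutions are uniformly bounded, and across such an interval they undergo the original kick up to an error $O(\eps)$. As flights are continuous, all possible values of $D$ converge uniformly to $D(T,t(\tau))>0$.

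Thus, for small $\eps$, the Dirichlet problem has no solution. By Lemma~\ref{area}, $\lambda=1$ is an eigenvalue, and $h\in C_c^\infty(0,L)$ is orthogonal to its eigenfunction. This proves Theorem~\ref{T2}(ii), with $K\equiv1$ if $p\le3/2$.

\textit{Step 4: the number of the eigenvalue.} If $K\equiv1$, then $L=k\varpi$ for some $k$, and $1$ is the $k$-th eigenvalue. Appending a flight of duration $\varpi$ gives a counterexample for $k+1$. This settles $p=3/2$.

In case (a),
\[
W_t=F_3^{t_4}\circ F_2^{t_3}\circ F_1^{t_2}\circ F_0^{t_1},\qquad t^0=(-1,3,-3,1).
\]
The durations $t_2$ and $t_4$ are positive, and $t_1$ can be absorbed in the initial flight. So only $t_3$ needs to be lengthened by $\varpi$; the argument above is otherwise unchanged. The condition $\Theta_0=0$ means that $\sum_it_i=0$. Hence $L=2\varpi$, and we obtain every $k\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ext}]
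The substitution $x=r^{-(N-p)/(p-1)}$ identifies the radial functions in $X$ with $W_0^{1,p}(0,1)$, and preserves the norm up to a constant factor. It turns $K$ into a constant multiple of $K(r)r^{(N-1)q}$. The weights allowed in the corollary correspond exactly to those satisfying (K). For radial $u$ and $h$, the functional $\cA u-\lambda\cB u-h$ is rotation invariant, so it is zero as soon as it vanishes on radial functions. Both assertions now follow from Theorems~\ref{T1} and \ref{T2}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{nodes}}\label{AA}

Since $p<2$ and $q-1<2$, we may decrease $\beta$ so that $q-1<p+\beta<2$. By \eqref{E2}, the region away from the zeros of $\varphi$ contributes $O(\eta^2)$. Consider a zero, and move it to the origin. Nearby, $|\varphi|$ is comparable to $|x|$. Splitting the integral at $|x|=\eta$ and using \eqref{E2}, we get
\begin{equation}\label{A1}
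\int|x|^\beta|\rho(\varphi,z)|\diff x\le C\eta^{p+\beta}=o(\eta^{q-1}).
\end{equation}
This finishes the proof if $\beta=0$. It also disposes of the endpoints, where $|Kw|\le C|x|^{1/p}\le C|x|^\beta$.

Now let $\beta>0$, and let the zero be interior. On a small interval $I=(-d,d)$, the function $Kw/\varphi'$ is $\beta$-H\"older continuous. By \eqref{A1}, we may replace it by its value at $0$. It remains to show that
\[
\int_I\varphi'\rho(\varphi,z)\diff x=o(\eta^{q-1}).
\]
Put $z_0:=z(0)$. Exact integration gives
\[
\int_I\varphi'\rho(\varphi,z_0)\diff x=\Big[\frac{|\xi+z_0|^p-|\xi|^p}p-\Phi_p(\xi)z_0\Big]_{\xi=\varphi(-d)}^{\xi=\varphi(d)}=O(\eta^2).
\]
By \eqref{zb} and H\"older's inequality, $|z-z_0|\le C(\eta|x|^{1/p}+\eta^{q-1})$. Choose $M$ so that $|\varphi|\ge2\|z\|_\infty$ for $M\eta\le|x|<d$. For $|x|\le M\eta$, \eqref{E1} gives
\[
|\rho(\varphi,z)-\rho(\varphi,z_0)|\le C\big(|\varphi+z_0|^{p-2}+|\varphi|^{p-2}\big)|z-z_0|,
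\]
and the integral of the right-hand side over this set is at most $C\eta^{p-1}(\eta^{1+1/p}+\eta^{q-1})$. For $|x|\ge M\eta$, the mean value theorem gives the bound $C\eta|x|^{p-3}|z-z_0|$. Since $p+1/p>2$, both regions contribute $O(\eta^2+\eta^{p-1}\eta^{q-1})=o(\eta^{q-1})$. \qed

\section{Proof of Lemma~\ref{dense}}\label{AB}

Let $\mathcal Z$ be the Banach space of continuous functions $g$ on $\R$ such that $(1+|T|)^{4-q}g(T)\to0$ at infinity, with the norm of the lemma. It contains all translates of $g_r:=\Delta_r^4\Phi_q=O(|T|^{q-5})$. A bounded functional on $\mathcal Z$ is a measure $m$ with
\begin{equation}\label{B1}
\int(1+|T|)^{q-4}\diff|m|<\infty.
\end{equation}
Suppose that $m$ annihilates all translates of all $g_r$. By Fubini's theorem, it annihilates $g_r*\zeta$ for every Schwartz function $\zeta$.

The function $\Phi_q$ is odd, homogeneous and not a polynomial. So its Fourier transform away from the origin is $c_q\operatorname{sgn}(\xi)|\xi|^{-q}$ with $c_q\ne0$, and
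\[
\widehat{g_r}(\xi)=c_q(e^{ir\xi}-1)^4\operatorname{sgn}(\xi)|\xi|^{-q},\qquad\xi\ne0.
\]
Hence every Schwartz function whose Fourier transform has compact support in $\R\setminus\{0\}$ is of the form $g_r*\zeta$, for small $r$. It follows that $\widehat m$ is supported at the origin, so $m$ has a polynomial density. Since $4-q<2$, \eqref{B1} forces this density to be constant. Thus $m$ annihilates $\chi$, and the Hahn--Banach theorem completes the proof. \qed

\end{document}
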